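\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\BE}{{\mathbb{E}}}
\newcommand{\BH}{{\mathbb{H}}}
\newcommand{\BP}{{\mathbb{P}}}
\newcommand{\BR}{{\mathbb{R}}}
\newcommand{\CC}{{\mathcal{C}}}
\newcommand{\CV}{{\mathcal{V}}}
\newcommand{\dd}{{\rm d}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title{The Poisson stick model in hyperbolic space\\ via convex hulls}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Broman and Tykesson proved that for Poisson sticks of large length $L$ in the hyperbolic plane, the critical intensity $\lambda_c(L)$ for percolation is of order $L^{-2}$, and the critical intensity $\lambda_u(L)$ for uniqueness is of order $L^{-1}$. We give short proofs of both theorems. They rest on Crofton's formula and on the fact that the convex hull of $n$ points has area at most $\pi n$, and they need no branching process or exploration. Both upper bounds come out with better constants, and the second is sharp: $L\lambda_u(L)\to\pi/2$ as $L\to\infty$.
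\end{abstract}

\section{Introduction}
Percolation of Poisson sticks was studied in the Euclidean plane by Roy \cite{R_91}, and for long sticks in higher dimensions by Broman \cite{B_22}. Broman and Tykesson \cite{BT_25} took the model to the hyperbolic plane $\BH^2$, where they found that percolation and uniqueness set in at different scales. The aim of the present paper is a simpler proof of their two main theorems.

Let $\omega=\omega^{\lambda,L}$ be the Poisson process of geodesic segments of length $L$, called sticks, whose midpoints have intensity $\lambda>0$ and whose directions are uniform. The occupied set $\CC$ is the union of the sticks, and the vacant set is $\CV:=\BH^2\setminus\CC$. The two critical intensities are
\begin{align*}
\lambda_c(L)&:=\inf\{\lambda>0:\BP(\CC\textrm{ has an unbounded component})>0\},\\
\lambda_u(L)&:=\inf\{\lambda>0:\BP(\CC\textrm{ has exactly one unbounded component})>0\}.
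\end{align*}
We begin with percolation.

\begin{theorem}\label{thm:c}
For all sufficiently large $L$,
\[
\frac{\pi}{2}L^{-2}\leq\lambda_c(L)\leq 40L^{-2}.
\]
\end{theorem}

For uniqueness, the two bounds match asymptotically.

\begin{theorem}\label{thm:u}
Let $\epsilon>0$. For all sufficiently large $L$,
\[
\frac{\pi}{2}L^{-1}\leq\lambda_u(L)\leq(1+\epsilon)\frac{\pi}{2}L^{-1}.
\]
\end{theorem}

\noindent
{\bf Remark:} These statements contain Theorems 1.1 and 1.2 of \cite{BT_25}, which have the same lower bounds and the upper constants $32\pi/(\sqrt3-1)\approx137$ and $5\sqrt2\pi\approx22$. Whether the bounds on $\lambda_u(L)$ can be made to match is left open in the closing remark of that paper. The constant $\pi/2$ corresponds to one stick crossing per unit length of a geodesic. This is also the crossing rate at which the cells of a Poisson line process become bounded (see \cite{P_07} and Proposition 6.1 of \cite{BJST_09}).

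\medskip

The main change is in the upper bounds. In \cite{BT_25}, the bound on $\lambda_c$ comes from a Galton--Watson tree embedded in nested half-planes. For $\lambda_u$, such trees are attached to both ends of sticks so as to build independent barriers against the vacant set. We use convex hulls in place of both constructions.

For $\lambda_c$, we show by mass transport that if all components are bounded, then their convex hulls cover a given point with probability at most $2\pi\lambda$. When $\lambda=40L^{-2}$, the hulls of pairs of crossing sticks already cover more than that. For $\lambda_u$, we observe that no stick can pass right through the convex hull of a connected vacant set. A Peierls estimate over the possible boundaries of this hull then shows that it cannot be arbitrarily large.

The use of mass transport to force percolation is due to H\"aggstr\"om \cite{H_97} and Benjamini, Lyons, Peres and Schramm \cite{BLPS_99}, and the principle in $\BH^2$ to Benjamini and Schramm \cite{BS_01}. The linear bound on the area of a hull is classical (see \cite{BE_12} for higher dimensions). From \cite{BT_25} we keep the reduction of uniqueness to boundedness of the vacant components, and the plan of both lower bounds. For $\lambda_c$, a count of paths replaces their coupling. For $\lambda_u$, they apply a theorem of Benjamini, Jonasson, Schramm and Tykesson \cite{BJST_09} to thickened sticks. We carry out the second moment argument behind that theorem directly. It reduces to the perimeter of a triangle, as it does for Poisson lines in \cite{TC_13}.

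Section \ref{sec:models} fixes notation and lists the textbook facts that we use. Section \ref{sec:prel} contains three short computations. Theorem \ref{thm:c} is proved in Section \ref{sec:c}, and Theorem \ref{thm:u} in Section \ref{sec:u}.

\section{Models and definitions}\label{sec:models}

\subsection{The hyperbolic plane}
We write $d_h$ for distance, $v^h$ for area, $B^h(x,r)$ for a closed ball, $l[x,y]$ for a segment, $o$ for a fixed origin and $I(\cdot)$ for an indicator. Integrals over $\BH^2$ are with respect to $v^h$. A ball of radius $r$ has area $4\pi\sinh^2(r/2)$, which lies between $\pi r^2$ and $\pi e^r$. We fix two perpendicular geodesics through $o$, the axes, which divide $\BH^2$ into four quadrants.

Geodesics are straight in the Klein model, so convex sets have the usual separation properties. We write $\conv A$ for the convex hull of $A$. A triangle has area less than $\pi$, and so by triangulation
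\begin{equation}\label{eqn:hull}
v^h(\conv\{x_1,\ldots,x_n\})\leq\pi n.
\end{equation}
The Klein model also shows that every ball lies in a compact convex polygon.

We need one fact from plane topology, the Phragm\'en--Brouwer property: if a closed subset of the plane separates two points, then so does one of its components (see Chapter V of \cite{N_51}).

\subsection{The Poisson stick process}
A stick is determined by its midpoint and a direction $\phi\in[0,\pi)$. The process $\omega$ has intensity measure $\lambda\mu$, where $\dd\mu=\frac1\pi\dd v^h\,\dd\phi$ is invariant under isometries. Throughout, we set
\[
\beta:=\frac{2\lambda L}{\pi}.
\]
Almost surely, every bounded set meets only finitely many sticks. Hence any union of sticks of $\omega$ is closed, and $\CV$ is open. Two sticks lie in the same component of $\CC$ exactly when a finite chain of intersecting sticks joins them. A component $C$ is bounded exactly when its number of sticks $|C|$ is finite.

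We use three standard properties of Poisson processes. The first is the Mecke formula (Theorem 4.4 of \cite{LP_18}): for measurable $f\geq0$,
\[
\BE\sum_{l_1,\ldots,l_n\in\omega\textrm{ distinct}}f(l_1,\ldots,l_n,\omega)
=\lambda^n\int\BE f(l_1,\ldots,l_n,\omega\cup\{l_1,\ldots,l_n\})\,\dd\mu^n.
\]
The second is the Harris--FKG inequality (Theorem 20.4 of \cite{LP_18}): $\BP(A\cap A')\geq\BP(A)\BP(A')$ for decreasing events $A,A'$. The third is that an isometry invariant event has probability $0$ or $1$. As usual, this follows by approximating it with a local event, which is independent of its distant translates.

\section{Preliminary results}\label{sec:prel}
A stick can also be described by the geodesic $g$ that carries it and the arc length coordinate $t$ of its midpoint on $g$. The following formulas are classical integral geometry (see \cite{S_04}). They take the place of Lemma 3.3 of \cite{BT_25}, and we include the proof.

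\begin{lemma}\label{lemma:crofton}
There is a measure $\nu$ on geodesics such that $\dd\mu=\frac2\pi\dd\nu(g)\,\dd t$. The geodesics that meet a segment of length $\ell$ have $\nu$-measure $\ell$, and the expected number of sticks of $\omega$ that meet it is $\beta\ell$.
\end{lemma}
\begin{proof}
In the upper half-plane model, almost every stick lies on a semicircle, with centre $a\in\BR$ and radius $r$, say. Write its midpoint as $\xi+i\eta=a+re^{i\phi}$. Then $\phi$ is the direction of the stick measured from the vertical, and $\dd t=\dd\phi/\sin\phi$. For fixed $\phi$ we have $\dd\xi\,\dd\eta=\sin\phi\,\dd a\,\dd r$. Thus
\[
\dd\mu=\frac{\dd\xi\,\dd\eta\,\dd\phi}{\pi\eta^2}=\frac2\pi\,\dd\nu\,\dd t,
\qquad\textrm{where}\quad\dd\nu:=\frac{\dd a\,\dd r}{2r^2}.
\]
Consequently, the $\mu$-measure of the sticks meeting a segment is $2L/\pi$ times the $\nu$-measure of the geodesics meeting it. Since $\mu$ is invariant, we may take the segment to be $l[i,ie^\ell]$, and then the latter measure is
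\[
\frac12\int_\BR\left(\frac1{\sqrt{a^2+1}}-\frac1{\sqrt{a^2+e^{2\ell}}}\right)\dd a=\ell.\qedhere
\]
\end{proof}

Almost every geodesic that meets a compact convex polygon $P$ meets exactly two of its sides. This gives Crofton's formula
\begin{equation}\label{eqn:crofton}
\nu(\{g:g\cap P\neq\emptyset\})=\tfrac12\,\textrm{perimeter}(P).
\end{equation}

Let $H$ be compact and convex, and let $G$ be a measurable set of geodesics that all meet $H$. We say that $H$ is {\em cut along} $G$ if some stick of $\omega$ lies on a geodesic $g\in G$ and contains the whole chord $g\cap H$. The next estimate enters three of our four bounds.

\begin{lemma}\label{lemma:cut}
For $H$ and $G$ as above,
\[
\BP(H\textrm{ is not cut along }G)\leq\exp\left(-\beta\nu(G)+\lambda v^h(H)\right).
\]
\end{lemma}
\begin{proof}
Let $w(g)$ be the length of $g\cap H$. The midpoints of the sticks on $g$ that contain this chord fill a length $\max(L-w(g),0)$. The number of cutting sticks is therefore Poisson with mean at least
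\[
\frac{2\lambda}\pi\int_G(L-w)\,\dd\nu\geq\beta\nu(G)-\frac{2\lambda}\pi\int w\,\dd\nu.
\]
Finally, $\frac2\pi\int w\,\dd\nu$ is the $\mu$-measure of the sticks with midpoint in $H$, which is $v^h(H)$.
\end{proof}

The last lemma measures the closed contours in our Peierls estimate. With the convention $y_{n+1}=y_1$, let
\[
W_n(r):=\{y\in(\BH^2)^n:d_h(o,y_1)\leq n\textrm{ and }d_h(y_k,y_{k+1})\leq r\textrm{ for }1\leq k\leq n\}.
\]
Its volume is trivially at most $(\pi e^{r+1})^n$, and this would suffice for the constants of \cite{BT_25}. To get the sharp constant we use the standard Schur test with weight $\sqrt{\im z}$.

\begin{lemma}\label{lemma:loops}
For $r\geq1$, the volume of $W_n(r)$ is at most $(17re^{r/2})^n$.
\end{lemma}
\begin{proof}
In the upper half-plane, $B^h(i,r)=\{\xi+i\eta:\xi^2+\eta^2+1\leq2\eta\cosh r\}$. On this ball $\xi^2\leq2\eta e^r$ and $e^{-r}\leq\eta\leq e^r$. Any point $x$ is moved to $i$ by an isometry $z\mapsto az+b$, so
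\[
\int_{B^h(x,r)}\sqrt{\frac{\im z}{\im x}}\,\dd z
\leq\int_{e^{-r}}^{e^r}2\sqrt{2\eta e^r}\,\sqrt\eta\,\frac{\dd\eta}{\eta^2}\leq6re^{r/2}.
\]
On $W_n(r)$ we have $d_h(y_n,y_1)\leq r$, and hence
\[
1\leq e^{r/2}\sqrt{\frac{\im y_n}{\im y_1}}=e^{r/2}\prod_{k=1}^{n-1}\sqrt{\frac{\im y_{k+1}}{\im y_k}}.
\]
Integrating over $y_n,\ldots,y_1$ in turn bounds the volume by $e^{r/2}(6re^{r/2})^{n-1}\pi e^n$. This is at most $(17re^{r/2})^n$, since $\pi\leq6r$ and $6e<17$.
\end{proof}

\section{Proof of Theorem \ref{thm:c}}\label{sec:c}
The theorem follows from Propositions \ref{prop:clower} and \ref{prop:cupper}.

\subsection{The lower bound of Theorem \ref{thm:c}}
\begin{proposition}\label{prop:clower}
For every $L>0$ we have $\lambda_c(L)\geq\frac\pi2L^{-2}$.
\end{proposition}
\begin{proof}
Let $\lambda<\frac\pi2L^{-2}$, so that $\beta L<1$, and fix a ball $B$. If an unbounded component meets $B$, then for every $n$ there are distinct sticks $l_0,\ldots,l_n\in\omega$ such that $l_0$ meets $B$ and consecutive sticks intersect. By the Mecke formula and Lemma \ref{lemma:crofton}, the expected number of such chains is $\lambda\mu(\{l:l\cap B\neq\emptyset\})(\beta L)^n$, which tends to $0$. Countably many balls cover $\BH^2$, so almost surely there is no unbounded component.
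\end{proof}

\subsection{The upper bound of Theorem \ref{thm:c}}
\begin{proposition}\label{prop:cupper}
If $L$ is sufficiently large and $\lambda\geq40L^{-2}$, then $\CC$ has an unbounded component with positive probability.
\end{proposition}

Let $A$ be the event that $o\in\conv C$ for some component $C$ of $\CC$. We estimate $\BP(A)$ in two ways, starting with the mass transport.

\begin{lemma}\label{lemma:transport}
If all components of $\CC$ are almost surely bounded, then $\BP(A)\leq2\pi\lambda$.
\end{lemma}
\begin{proof}
Add to $\omega$ a stick with midpoint $x$ and an independent uniform direction, and let $C_x$ be its component. The new stick meets finitely many others, so $C_x$ is bounded. The function
\[
f(x,y):=\BE\left[\frac{I(y\in\conv C_x)}{|C_x|}\right]
\]
is unchanged when an isometry is applied to both arguments. Some isometry interchanges $x$ and $y$, so $f(x,y)=f(y,x)$. Give each stick of a component $C$ the weight $I(o\in\conv C)/|C|$. On $A$ the total weight is at least $1$, and so the Mecke formula gives
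\[
\BP(A)\leq\lambda\int f(x,o)\,\dd x=\lambda\int f(o,x)\,\dd x
=\lambda\,\BE\left[\frac{v^h(\conv C_o)}{|C_o|}\right]\leq2\pi\lambda.
\]
The last step is \eqref{eqn:hull}, applied to the $2|C_o|$ endpoints of the sticks of $C_o$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cupper}]
By monotonicity we may take $\lambda=40L^{-2}$, so that $\beta=80/(\pi L)$. Let $Q$ be the square whose vertices lie on the axes at distance $2$ from $o$. Its diagonals have length $4$. By the hyperbolic Pythagorean theorem its side length $a$ satisfies $\cosh a=\cosh^22$, so $a\leq\log(2\cosh^22)<3.35$.

We disregard the null set of geodesics through a vertex. Let $G_1$ consist of the geodesics that meet both sides in one pair of opposite sides, and define $G_2$ likewise for the other pair. We compute $\nu(G_1)$ by the classical method of crossed strings. A geodesic in $G_1$ meets both diagonals and no side of the second pair. Any other geodesic meets as many diagonals as sides of the second pair: none if it misses $Q$, one if it cuts off a single vertex, and two if it lies in $G_2$. By Lemma \ref{lemma:crofton}, $2\nu(G_1)=8-2a$. Thus $\nu(G_1)=\nu(G_2)>0.65$.

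Suppose that $Q$ is cut along both $G_1$ and $G_2$. The two chords intersect, so a single component meets all four sides of $Q$, and hence all four quadrants. Every closed half-plane with $o$ on its boundary contains a quadrant, so $o$ lies in the convex hull of this component. Since $G_1$ and $G_2$ are disjoint, the two cuts are independent. Lemma \ref{lemma:cut} now gives, for large $L$,
\[
\BP(A)\geq\left(1-e^{-0.65\beta+4\pi\lambda}\right)^2=(1+o(1))\left(\frac{52}{\pi L}\right)^2>270L^{-2}.
\]
As $2\pi\lambda=80\pi L^{-2}<252L^{-2}$, the hypothesis of Lemma \ref{lemma:transport} must fail.
\end{proof}

\noindent
{\bf Remark:} The constant $40$ has not been optimized, and the argument does not decide whether $L^2\lambda_c(L)$ tends to $\pi/2$.

\section{Proof of Theorem \ref{thm:u}}\label{sec:u}
The intensity $\frac\pi2L^{-1}$ corresponds to $\beta=1$. Propositions \ref{prop:ulower} and \ref{prop:uupper} treat the two sides of this value.

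\subsection{The lower bound of Theorem \ref{thm:u}}
\begin{proposition}\label{prop:ulower}
For every $L>0$ we have $\lambda_u(L)\geq\frac\pi2L^{-1}$.
\end{proposition}

The idea is that for $\beta<1$, a ball of any size is split by two vacant radii with probability bounded away from $0$.

\begin{proof}
Fix $\lambda$ with $\beta<1$. Let $S_\theta$ be the segment of length $R$ that leaves $o$ at angle $\theta$ to the first axis, and put
\[
X:=\int_0^{\pi/2}I(S_\theta\subset\CV)\,\dd\theta.
\]
By Lemma \ref{lemma:crofton}, $\BE[X]=\frac\pi2e^{-\beta R}$. For $\theta\neq\theta'$, let $H$ be the triangle with sides $S_\theta$ and $S_{\theta'}$, let $b$ be the length of its third side, and put $s=\sin(|\theta-\theta'|/2)$. The law of sines in one half of $H$ gives $\sinh(b/2)=s\sinh R$. It follows that $\cosh(b/2)\geq s\cosh R$, and adding the two relations gives $e^{b/2}\geq se^R$.

Every geodesic that meets $H$ meets $S_\theta\cup S_{\theta'}$. If these two sides are vacant, then $H$ is not cut along the set of all such geodesics. By Lemma \ref{lemma:cut}, \eqref{eqn:crofton} and \eqref{eqn:hull},
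\[
\BP(S_\theta\cup S_{\theta'}\subset\CV)\leq e^{-\beta(R+b/2)+3\pi\lambda}\leq e^{3\pi\lambda}e^{-2\beta R}s^{-\beta}.
\]
Since $\beta<1$, the factor $s^{-\beta}$ is integrable over $[0,\pi/2]^2$. Hence
\[
\BP(X>0)\geq\frac{\BE[X]^2}{\BE[X^2]}\geq p
\]
for some $p>0$ that does not depend on $R$. By symmetry and the Harris--FKG inequality, with probability at least $p^2$ the ball $B^h(o,R)$ has vacant radii in both the first and the third quadrant.

Suppose that $\CC$ has exactly one unbounded component with positive probability, and hence almost surely. Choose $\rho$ so that a ball of radius $\rho$ meets this component with probability greater than $1-p^2/2$. Place one such ball in the interior of the second quadrant and one in the interior of the fourth. With probability greater than $1-p^2$, a path in $\CC$ joins them. For large $R$, the same is then true of a path in $\CC\cap B^h(o,R)$. But the two vacant radii exclude such a path, and we have a contradiction.
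\end{proof}

\subsection{The upper bound of Theorem \ref{thm:u}}
\begin{proposition}\label{prop:uupper}
Fix $\beta>1$ and let $\lambda=\beta\frac\pi2L^{-1}$. If $L$ is sufficiently large, then $\CC$ almost surely has exactly one unbounded component.
\end{proposition}

We deduce this from the following statement about the vacant set.

\begin{lemma}\label{lemma:vacant}
With $\beta$ and $\lambda$ as in Proposition \ref{prop:uupper} and $L$ sufficiently large, all components of $\CV$ are almost surely bounded.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:uupper} from Lemma \ref{lemma:vacant}]
For large $L$, an unbounded component exists almost surely, by Proposition \ref{prop:cupper} and the zero-one law. Suppose that there are two, $C$ and $C'$. The sets $C$ and $\CC\setminus C$ are closed, so the continuous function $d_h(\cdot,C)-d_h(\cdot,\CC\setminus C)$ is negative on $C$ and positive on $\CC\setminus C$. Its zero set is therefore closed, vacant, and separates $C$ from $C'$. By the Phragm\'en--Brouwer property, a single component of the zero set separates them. This component is unbounded, because a bounded set cannot separate two unbounded connected sets. That contradicts Lemma \ref{lemma:vacant}.
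\end{proof}

Here is the idea behind Lemma \ref{lemma:vacant}. We walk around the convex hull of a large connected vacant set in $n$ steps of a large fixed length $D$. The possible walks have volume about $e^{nD/2}$, while the probability that no stick cuts the hull is about $e^{-\beta nD/2}$. The finite length of the sticks enters only through the area term of Lemma \ref{lemma:cut}. That term is harmless, since the area is linear in $n$ and $\lambda\to0$.

\begin{proof}[Proof of Lemma \ref{lemma:vacant}]
By \eqref{eqn:crofton}, there is an absolute constant $c$ such that the geodesics meeting any given ball of radius $2$ have $\nu$-measure at most $c$. Since $\beta>1$, we can fix $D>0$ so large that, with $r=D+2$,
\begin{equation}\label{eqn:D}
17re^{r/2}\,e^{-\beta(D/2-c)}\leq e^{-2}.
\end{equation}
Next, fix $m$ such that a ball of radius $D+1$ lies in the convex hull of $m$ points. Finally, let $L$ be so large that $\pi m\lambda\leq1$.

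For $y\in(\BH^2)^n$, let $H(y)$ be the convex hull of the balls $B^h(y_k,D+1)$, $1\leq k\leq n$. By \eqref{eqn:hull},
\begin{equation}\label{eqn:Harea}
v^h(H(y))\leq\pi mn.
\end{equation}
Let $G(y)$ be the set of geodesics that strictly separate some two of the balls $B^h(y_k,1)$. Let $Z_n$ be the volume of the set of $y\in(\BH^2)^n$ such that
\begin{enumerate}
\item[(i)] $y\in W_n(r)$,
\item[(ii)] $\nu(G(y))\geq(n-1)D/2-cn$,
\item[(iii)] $H(y)$ is not cut along $G(y)$.
\end{enumerate}
Only (iii) depends on $\omega$. By Fubini's theorem, Lemmas \ref{lemma:cut} and \ref{lemma:loops}, \eqref{eqn:Harea} and \eqref{eqn:D},
\[
\BE[Z_n]\leq(17re^{r/2})^n\exp\bigl(-\beta((n-1)D/2-cn)+n\bigr)\leq e^{\beta D/2}e^{-n}.
\]
Hence $\sum_nZ_n<\infty$ almost surely. We claim that if $o$ lies in an unbounded component of $\CV$, then $Z_n\geq1$ for infinitely many $n$. The lemma follows from this by invariance, since every component of the open set $\CV$ contains a point of a fixed countable dense set.

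Assume, then, that the vacant component of $o$ is unbounded. Being open and connected, it contains compact connected sets $F$ of arbitrarily large diameter with $o$ in their interior. Let $K=\conv F$, and let $x_1$ be a point of $\partial K$ nearest to $o$. Go once around the closed curve $\partial K$, starting at $x_1$. Let $x_{k+1}$ be the first point after $x_k$ at distance $D$ from $x_k$, as long as such a point occurs before the return to $x_1$. By uniform continuity this produces finitely many points $x_1,\ldots,x_n$, and they satisfy
\begin{equation}\label{eqn:walk}
d_h(x_k,x_{k+1})=D\ \textrm{ for }k<n,\qquad d_h(x_n,x_1)\leq D,\qquad\partial K\subset\bigcup_{k=1}^nB^h(x_k,D).
\end{equation}
In particular $K\subset B^h(x_1,nD)$, so $n$ tends to infinity with the diameter of $F$.

The set $\prod_kB^h(x_k,1)$ has volume at least $1$. It is therefore enough to check that, when $n$ is large, every $y$ in this set satisfies (i)--(iii). Note that $K=\conv\partial K\subset H(y)$ by \eqref{eqn:walk}.

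(i) Cyclically consecutive points of $y$ are within distance $D+2=r$. The ball about $o$ of radius $d_h(o,x_1)$ lies in $K$, so \eqref{eqn:Harea} gives $d_h(o,x_1)^2\leq mn$. Thus $d_h(o,y_1)\leq\sqrt{mn}+1\leq n$ for large $n$.

(ii) The points $x_k$ lie in cyclic order on a convex curve, so almost every geodesic crosses at most two of the segments $l[x_k,x_{k+1}]$, $k<n$. By Lemma \ref{lemma:crofton}, the geodesics that cross at least one have measure at least $(n-1)D/2$. Discard those that meet some $B^h(x_k,2)$, which have measure at most $cn$. Each remaining geodesic strictly separates two of the balls $B^h(x_k,2)\supset B^h(y_k,1)$, and so belongs to $G(y)$.

(iii) Let $g\in G(y)$. Since $x_k\in B^h(y_k,1)$ for all $k$, there are points of $K=\conv F$ strictly on both sides of $g$. Half-planes are convex, so the same is true of $F$. As $F$ is connected, it meets $g$. Since $F\subset H(y)$, the chord $g\cap H(y)$ contains a vacant point, and so no stick contains this chord.
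\end{proof}

\noindent
{\bf Remark:} With the trivial bound $(\pi e^{r+1})^n$ in place of Lemma \ref{lemma:loops}, the same proof works for every $\beta>2$. This already gives the upper bound of \cite{BT_25}, which corresponds to $\beta=10\sqrt2$.

\end{document}
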